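\documentclass[11pt,reqno]{amsart}
\usepackage[text={6.5in,9.5in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dtv}{d_{\rm TV}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Optimal approximation for the stochastic fractional heat equation]{Optimal normal approximations and Edgeworth expansions for the stochastic fractional heat equation}
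\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the average over a ball $B_R\subset\R^d$ of the solution to the stochastic fractional heat equation with a Lipschitz coefficient. The Gaussian noise is white in time and has a nonnegative spatial covariance $\gamma$. Under Dalang's condition alone, we prove that the total variation distance between the standardized average and the normal law is at most a constant times $(\gamma(B_R)/R^d)^{1/2}$. This is the exact order, for every such $\gamma$, when the coefficient is monotone and not constant. We also prove a one-term Edgeworth expansion in total variation for all Lipschitz coefficients, and expansions of every order for smooth ones. When $\gamma$ vanishes at infinity, we compute the leading constant.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:spde}
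\frac{\partial u}{\partial t}(t,x)=-(-\Delta)^{\frac\alpha2}u(t,x)+\sigma(u(t,x))\dot W(t,x),\qquad t\ge0,\ x\in\R^d,
\end{equation}
started from $u(0,\cdot)\equiv1$. The index $\alpha\in(0,2]$ and the dimension $d\ge1$ are arbitrary, $\sigma$ is Lipschitz with $\sigma(1)\ne0$, and $\dot W$ is a Gaussian noise, white in time, with spatial covariance $\gamma$. We ask how far the standardized average of $u(t,\cdot)$ over a ball of large radius $R$ is from a normal variable in total variation.

For $\alpha=2$, Huang, Nualart and Viitasaari \cite{HNV} obtained the bound $CR^{-1/2}$ for space-time white noise, and Huang, Nualart, Viitasaari and Zheng \cite{HNVZ} obtained $CR^{-\beta/2}$ for the Riesz kernel $|x|^{-\beta}$. Our starting point is the work of Assaad, Nualart, Tudor and Viitasaari \cite{ANTV}, which treats all $\alpha$. It gives the bound $CR^{-\beta/2}$ when $\gamma$ is the convolution of $|x|^{-\beta}$ with a finite measure and $\beta<\alpha\wedge d$. It gives $CR^{-d/2}$ when $\gamma$ is finite and either $d=1<\alpha$ or $\gamma$ has a density in $L^r$ for some $r>d/\alpha$. For $\alpha=2$ and averages over cubes, Chen, Khoshnevisan, Nualart and Pu \cite{CKNP23} later reached the rate $R^{-d/2}$ for every finite $\gamma$ satisfying Dalang's condition. All these results are upper bounds, and each requires finite mass or a Riesz structure. We know of no matching lower bound, even for white noise.

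We remove the structural assumptions and determine the true rate. For every nonnegative $\gamma$ satisfying Dalang's condition, the distance is at most a constant times
\begin{equation}\label{eq:eps}
\eps_R=\Big(\frac{\gamma(B_R)}{R^d}\Big)^{1/2},
\end{equation}
and it is at least a constant times $\eps_R$ if $\sigma$ is monotone and not constant. In particular, the rates in \cite{HNV,HNVZ,ANTV} cannot be improved. The lower bound rests on an Edgeworth expansion in total variation which needs no regularity of $\sigma$ beyond the Lipschitz condition.

Two ingredients drive the proofs. First, the Malliavin derivative of the solution is bounded by the Green kernel itself. For $\alpha=2$ this is due to Chen, Khoshnevisan, Nualart and Pu \cite{CKNP21}; for $\alpha<2$ we deduce it from the 3P inequality of Bogdan and Jakubowski \cite{BJ}. Second, we write the average as a stochastic integral $\delta(v)$, as in \cite{HNV}, and take all further derivatives in the single direction $v$. Each such derivative of the solution gains a factor $\eps_R$, and this allows Stein's method to be iterated.

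The iteration of Stein's method goes back to Barbour \cite{Barbour}. On Wiener space, exact rates were obtained by Nourdin and Peccati \cite{NP09,NP15} and general asymptotic expansions by Tudor and Yoshida \cite{TY}. Expansions of all orders in total variation were proved by Mansanarez, Poly and Swan \cite{MPS} on a fixed chaos and by Mansanarez \cite{Man} on finite sums of chaoses. Our averages have in general infinitely many chaotic components and need not be twice Malliavin differentiable. One step of our argument uses the asymptotic independence of the average and local functionals of the solution, a phenomenon studied by Tudor and Zurcher \cite{TZ}. Among recent upper bounds for related models, we mention equations with drift \cite{BS}, time-fractional equations \cite{LHY} and measurable observables \cite{LM}.

Section \ref{sec:results} states the results, and Section \ref{sec:prel} collects the tools. The upper bound is proved in Section \ref{sec:upper} and the expansions in Section \ref{sec:edge}. Section \ref{sec:lower} contains the lower bound and the leading constant. A positivity lemma is proved in the appendix.

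\section{Main results}\label{sec:results}

The noise is centered, with $\E[\dot W(t,x)\dot W(s,y)]=\delta_0(t-s)\gamma(x-y)$, where $\gamma$ is a nonzero, nonnegative, symmetric and nonnegative definite tempered measure. Its spectral measure $\widehat\gamma$ is normalized so that, for test functions $f$ and $g$,
\begin{equation}\label{eq:H}
\langle f,g\rangle_\cH:=\int_{\R^d}f(y)(g*\gamma)(y)\,dy=\int_{\R^d}\widehat f\,\overline{\widehat g}\,d\widehat\gamma .
\end{equation}
We always assume Dalang's condition
\begin{equation}\label{eq:dalang}
\int_{\R^d}\frac{\widehat\gamma(d\xi)}{1+|\xi|^\alpha}<\infty .
\end{equation}
Let $G_s$ be the probability density with Fourier transform $e^{-s|\xi|^\alpha}$. Under \eqref{eq:dalang}, the mild equation
\[
u(s,y)=1+\int_0^s\!\!\int_{\R^d}G_{s-r}(y-z)\sigma(u(r,z))\,W(dr,dz)
\]
has a unique solution. It is stationary in space, and its moments are bounded on bounded time intervals; see \cite{Dalang} and \cite[Theorem 2.1 and its proof]{ANTV}.

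Fix $t>0$. For $R\ge1$, let $B_R$ be the closed ball of radius $R$ about the origin, let $\eps_R$ be given by \eqref{eq:eps}, and set
\[
\sigma_R^2={\rm Var}\int_{B_R}u(t,x)\,dx,\qquad F_R=\frac1{\sigma_R}\int_{B_R}[u(t,x)-1]\,dx,\qquad \kappa_R=\E F_R^3 .
\]
Let $Z\sim N(0,1)$ and $\dtv(F,Z)=\sup_A|P(F\in A)-P(Z\in A)|$, the supremum being over Borel sets. The positive constants $c,C$, and those implicit in $\asymp$, may depend on $t,d,\alpha,\gamma,\sigma$ and on the order of a moment or an expansion. They never depend on $R$.

\begin{theorem}\label{t:upper}
For all $R\ge1$,
\[
\sigma_R^2\asymp R^d\gamma(B_R)\qquad\text{and}\qquad \dtv(F_R,Z)\le C\eps_R .
\]
Moreover, $\eps_R\to0$ if $\widehat\gamma(\{0\})=0$, and $\eps_R\asymp1$ otherwise.
\end{theorem}

\begin{remark}
Under \cite[Assumption 2.2]{ANTV} one has $\gamma(B_R)\asymp R^{d-\beta}$, with $\beta=d$ for finite $\gamma$. Thus Theorem \ref{t:upper} contains \cite[Theorem 2.3]{ANTV}. The condition $\widehat\gamma(\{0\})=0$ is the condition for spatial ergodicity found in \cite{CKNP21} for $\alpha=2$.
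\end{remark}

Let $H_k$ denote the monic Hermite polynomials, so that $H_3(x)=x^3-3x$. For $n\ge1$, put
\[
\Delta_n(R)=\sup_A\bigg|P(F_R\in A)-\E\Big[\one_A(Z)\Big(1+\sum_{k=3}^{3n}\frac{\E H_k(F_R)}{k!}H_k(Z)\Big)\Big]\bigg|.
\]
For $n=1$ the correction term is $\kappa_RH_3/6$. We write
\[
c_*=\tfrac12\E|H_3(Z)|=\frac{1+4e^{-3/2}}{\sqrt{2\pi}} .
\]

\begin{theorem}\label{t:edge}
\begin{itemize}
\item[(i)] If $\widehat\gamma(\{0\})=0$, then $\Delta_1(R)=o(\eps_R)$ as $R\to\infty$. Consequently,
\[
\dtv(F_R,Z)=\frac{c_*}6|\kappa_R|+o(\eps_R).
\]
\item[(ii)] If $\sigma'$ is H\"older continuous of order $\nu\in(0,1]$, then $\Delta_1(R)\le C\eps_R^{1+\nu}$.
\item[(iii)] If $\sigma$ is smooth and its derivatives of all positive orders are bounded, then $\Delta_n(R)\le C\eps_R^{n+1}$ for every $n\ge1$.
\end{itemize}
\end{theorem}

The next result shows that Theorem \ref{t:upper} is optimal for each individual $\alpha$, $\gamma$ and $t$.

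\begin{theorem}\label{t:lower}
Suppose that $\sigma$ is monotone and not constant. Then, for all large $R$,
\[
c\,\eps_R\le\dtv(F_R,Z)\le C\eps_R .
\]
Moreover, $F_R$ converges in law to $Z$ if and only if $\widehat\gamma(\{0\})=0$.
\end{theorem}

\begin{remark}
The lower bound does not extend to all nonconstant $\sigma$. If $\sigma(1+x)=\sigma(1-x)$ for all $x$, then changing $W$ to $-W$ changes $F_R$ to $-F_R$, so $\kappa_R=0$. For $\sigma(x)=\sqrt{1+(x-1)^2}$, say, Theorem \ref{t:edge}(ii) then gives $\dtv(F_R,Z)\le C\eps_R^2$. We do not determine the exact order in such degenerate cases. Nor do we decide whether the central limit theorem can hold for some non-monotone $\sigma$ when $\widehat\gamma(\{0\})>0$.
\end{remark}

To describe the leading constant, fix a Borel version $\sigma'$ of the derivative of $\sigma$, bounded by the Lipschitz constant $\ell$, and put $\Sigma=\sigma'(u)$. Define
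\[
\bar U(s,y)=\begin{cases}\gamma(\R^d)^{-1}\int_{\R^d}\sigma(u(s,y-z))\,\gamma(dz)&\text{if }\gamma(\R^d)<\infty,\\[2pt] \E\sigma(u(s,0))&\text{if }\gamma(\R^d)=\infty,\end{cases}
\]
and let $\bar w$ solve the linear equation
\[
\bar w(s,y)=\int_0^s\!\!\int_{\R^d}G_{s-r}(y-z)\Big[(\sigma(u)\bar U)(r,z)\,dz\,dr+(\Sigma\bar w)(r,z)\,W(dr,dz)\Big].
\]
Finally, set
\[
V=\int_0^t\E[\sigma(u)\bar U](s,0)\,ds,\qquad K=\int_0^t\E[\Sigma\bar w\bar U](s,0)\,ds,\qquad m_j(R)=\int_{B_R}\gamma(y+B_R)^j\,dy .
\]

\begin{theorem}\label{t:const}
Suppose that $\gamma(x+B_1)\to0$ as $|x|\to\infty$. Then $V>0$ and, as $R\to\infty$, we have $\sigma_R^2/m_1(R)\to V$ and
\[
\dtv(F_R,Z)=\Big(\frac{c_*|K|}{V^{3/2}}+o(1)\Big)\frac{m_2(R)}{m_1(R)^{3/2}},\qquad\text{where }\ \frac{m_2(R)}{m_1(R)^{3/2}}\asymp\eps_R .
\]
\end{theorem}

The hypothesis holds for all covariances considered in \cite{ANTV}. By Theorem \ref{t:lower}, $K\ne0$ when $\sigma$ is monotone and not constant.

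\begin{example}
Let $\sigma(x)=x$ and $\gamma(dx)=|x|^{-\beta}dx$ with $0<\beta<\alpha\wedge d$. Then $\bar U=\Sigma=1$ and $\E\bar w(s,0)=s$, so $V=t$ and $K=t^2/2$. By scaling,
\[
\lim_{R\to\infty}R^{\beta/2}\dtv(F_R,Z)=\frac{c_*\sqrt t}{2}\,\frac{m_2(1)}{m_1(1)^{3/2}},
\]
which does not depend on $\alpha$.
\end{example}

\begin{example}
The covariance $(1+|x|^2)^{-\beta/2}$ satisfies \eqref{eq:dalang} for all $\alpha$ and all $\beta>0$. Here $\eps_R$ has order $R^{-\beta/2}$, $R^{-d/2}\sqrt{\log R}$ or $R^{-d/2}$, according as $\beta<d$, $\beta=d$ or $\beta>d$. The range $\alpha\le\beta\le d$ lies outside the scope of \cite{ANTV}.
\end{example}

\section{Preliminaries}\label{sec:prel}

\subsection{Malliavin calculus and Stein's method}
Let $\cH$ be the Hilbert space defined by \eqref{eq:H}, and let $\HH=L^2([0,t];\cH)$. Since $\gamma\ge0$, the norm $\|f\|_\cH$ is increasing on nonnegative functions. We regard $W$ as an isonormal process over $\HH$, with completed filtration $(\mathcal F_s)$, derivative $D$ and divergence $\delta$. On predictable integrands $\delta$ is the Walsh integral. We write $\mathbb D^1=\bigcap_{p}\mathbb D^{1,p}$.

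Let $\cX$ be the space of predictable fields on $[0,t]\times\R^d$ such that
\[
|X|_p:=\sup_{s,y}\|X(s,y)\|_p<\infty\qquad\text{for all }p,
\]
and let $\cX^1$ consist of those that also satisfy $\sup_{s,y}\|X(s,y)\|_{1,p}<\infty$ for all $p$. Relations between fields are meant almost surely at each point.

We use four standard facts; see \cite{Nualart,Dalang,CKNP21}. First, for $p\ge2$ and predictable $h$, real or Hilbert-valued, the Burkholder and Minkowski inequalities give
\begin{equation}\label{eq:bdg}
\Big\|\int_0^t\!\!\int_{\R^d}h\,dW\Big\|_p^2\le C\int_0^t\big\|\,\|h(s,\cdot)\|_p\big\|_\cH^2\,ds .
\end{equation}
If $h$ vanishes before time $r$, the same holds conditionally on $\mathcal F_r$.

Second, suppose that $X,X'\in\mathbb D^1$ have derivatives given by functions. The Clark--Ocone formula then gives
\begin{align}
\|X-\E X\|_p^2&\le C\int_0^t\big\|\,\|D_{r,\cdot}X\|_p\big\|_\cH^2\,dr,\label{eq:poincare}\\
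|{\rm Cov}(X,X')|&\le\int_0^t\big\langle\|D_{r,\cdot}X\|_2,\|D_{r,\cdot}X'\|_2\big\rangle_\cH\,dr.\label{eq:cov}
\end{align}

Third, if $f$ is Lipschitz and $X\in\mathbb D^1$, then $Df(X)=f'(X)DX$ for every Borel version of $f'$. The version is irrelevant because $DX=0$ almost surely on the event that $X$ lies in a given Lebesgue null set \cite[Section I.7]{BH}.

Fourth, if $k\in\HH$ is a nonnegative deterministic function and $X\in\cX^1$, then $\delta(kX)\in\mathbb D^1$ and
\begin{equation}\label{eq:Ddelta}
D\delta(kX)=kX+\int_0^t\!\!\int_{\R^d}k(s,y)\,DX(s,y)\,W(ds,dy).
\end{equation}

We turn to Stein's method. For $g$ bounded and Borel, or polynomial, let
\[
f(x)=e^{x^2/2}\int_{-\infty}^x\big(g(y)-\E g(Z)\big)e^{-y^2/2}dy,\qquad f'(x)=xf(x)+g(x)-\E g(Z),
\]
and put $T_1g=-f$ and $T_2g=-f'$. Then $\|T_jg\|_\infty\le4\|g\|_\infty$ by \cite[Theorem 3.3.1]{NPbook}. Since $T_11=0$ and $T_1H_k=H_{k-1}$ for $k\ge1$, the operator $T_j$ lowers the degree of a polynomial by $j$ and annihilates polynomials of degree less than $j$. Gaussian integration by parts gives
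\begin{equation}\label{eq:hermite}
\E[T_jg(Z)H_k(Z)]=\frac{\E[g(Z)H_{k+j}(Z)]}{k+j},\qquad j=1,2,\quad k\ge0 .
\end{equation}

\begin{lemma}\label{l:stein}
Let $F=\delta(v)\in\mathbb D^1$, where $\|v\|_\HH$ has all moments. Write $\partial X=\langle DX,v\rangle_\HH$ and $Y=\partial F-1$. Then, for $X\in\mathbb D^1$ and $g$ as above,
\begin{equation}\label{eq:stein}
\E[g(F)X]=\E g(Z)\,\E X+\E[T_1g(F)\,\partial X]+\E[T_2g(F)\,YX].
\end{equation}
\end{lemma}

\begin{proof}
Duality and the chain rule give $\E[Ff(F)X]=\E[f'(F)(1+Y)X]+\E[f(F)\partial X]$. Insert this in $\E[(g(F)-\E g(Z))X]=\E[(f'(F)-Ff(F))X]$.
\end{proof}

\subsection{The Green kernel and the covariance measure}
The kernels $G_s$ are positive and symmetric, form a convolution semigroup, and satisfy $G_s(x)=s^{-d/\alpha}G_1(s^{-1/\alpha}x)$. They are Gaussian for $\alpha=2$. For $\alpha<2$, by \cite{BG},
\begin{equation}\label{eq:G}
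G_s(x)\asymp s^{-d/\alpha}\wedge\frac{s}{|x|^{d+\alpha}} .
\end{equation}
The function
\[
I(s)=\|G_s\|_\cH^2=\int_{\R^d}e^{-2s|\xi|^\alpha}\widehat\gamma(d\xi)
\]
is positive and nonincreasing, and \eqref{eq:dalang} makes it integrable near zero. By Cauchy--Schwarz, $G_{2s}*\gamma\le I(s)$ everywhere.

\begin{lemma}\label{l:doubling}
For each $\lambda>0$ there is $C_\lambda$ such that $\gamma(x+B_{\lambda R})\le C_\lambda\gamma(B_R)$ for all $x$ and all $R>0$. Consequently $\gamma(B_{\lambda R})\asymp\gamma(B_R)>0$ and $\|\one_{B_R}\|_\cH^2\asymp R^d\gamma(B_R)$. The last assertion of Theorem \ref{t:upper} holds, and in particular $\eps_R\le C$.
\end{lemma}

\begin{proof}
Let $\chi=\one_{B_{R/2}}$. Then $|B_{R/4}|\one_{B_{R/2}}\le\chi*\chi\le|B_{R/2}|\one_{B_R}$, so
\[
|B_{R/4}|\,\gamma(x+B_{R/2})\le\langle\chi,\chi(\cdot-x)\rangle_\cH\le\|\chi\|_\cH^2\le|B_{R/2}|\,\gamma(B_R).
\]
Covering by balls of radius $R/2$ proves the first claim. The function $\one_{B_R}*\gamma$ is therefore at most $C\gamma(B_R)$, and it is at least $\gamma(B_{R/2})$ on $B_{R/2}$. This gives the order of $\|\one_{B_R}\|_\cH^2$.

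Now take a smooth $\phi$ with $\one_{B_1}\le\phi\le\one_{B_2}$. By dominated convergence,
\[
\eps_R^2\asymp R^{-2d}\|\phi(\cdot/R)\|_\cH^2=\int_{\R^d}|\widehat\phi(R\xi)|^2\,\widehat\gamma(d\xi)\longrightarrow|\widehat\phi(0)|^2\,\widehat\gamma(\{0\}).\qedhere
\]
\end{proof}

\subsection{A bridge inequality}
The following estimate takes the place of the $L^q$ convolution bound of \cite{ANTV}, and it requires nothing beyond \eqref{eq:dalang}.

\begin{proposition}\label{p:bridge}
For every nonnegative measure $\mu$, all $0<r<s$ and all $y\in\R^d$,
\[
\big\|G_{s-r}(y-\cdot)\,(G_r*\mu)\big\|_\cH^2\le C\Big[I\Big(\frac r2\Big)+I\Big(\frac{s-r}2\Big)\Big](G_s*\mu)(y)^2 .
\]
\end{proposition}

\begin{proof}
By Minkowski's inequality and translation invariance, it suffices to take $\mu=\delta_0$. If $\alpha=2$, then
\[
G_{s-r}(y-z)G_r(z)=G_s(y)\,G_{r(s-r)/s}(z-ry/s),
\]
and $r(s-r)/s\ge\frac12\min(r,s-r)$.

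If $\alpha<2$, note that one of $r,s-r$ is at least $s/2$ and one of $|z|,|y-z|$ is at least $|y|/2$. Hence \eqref{eq:G} gives $G_{s-r}(y-z)\wedge G_r(z)\le CG_s(y)$, which is the 3P inequality of \cite{BJ}. Therefore
\[
G_{s-r}(y-z)G_r(z)\le CG_s(y)\big[G_{s-r}(y-z)+G_r(z)\big].
\]
In both cases we conclude by taking the $\cH$-norm in $z$.
\end{proof}

\section{Proof of Theorem \ref{t:upper}}\label{sec:upper}

\subsection{Bound for the Malliavin derivative}\label{ss:linear}
For $X\in\cX$, define
\begin{align*}
LX(s,y)&=\int_0^s\!\!\int_{\R^d}G_{s-r}(y-z)X(r,z)\,dz\,dr,\\
SX(s,y)&=\int_0^s\!\!\int_{\R^d}G_{s-r}(y-z)X(r,z)\,W(dr,dz).
\end{align*}
Both operators are bounded for $|\cdot|_p$, $p\ge2$. Let $b$ be a bounded predictable field. By \eqref{eq:bdg}, the map $X\mapsto S(bX)$ is a contraction for the norm $\sup_{s,y}e^{-\lambda s}\|X(s,y)\|_p$ when $\lambda$ is large. So for $\xi\in\cX$ the equation $X=\xi+S(bX)$ has a unique solution $X=\cR_b\xi$ in $\cX$, and
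\begin{equation}\label{eq:R}
|\cR_b\xi|_p\le C|\xi|_p,\qquad p\ge2 .
\end{equation}
The constant depends on $b$ only through a bound for $|b|$. The same is true for Hilbert-valued fields.

By \eqref{eq:Ddelta}, $S$ preserves $\cX^1$. If moreover $b,\xi\in\cX^1$, the Picard iterates for $\cR_b\xi$ satisfy
\[
DX_{n+1}(s,y)=D\xi(s,y)+G_{s-\cdot}(y-\cdot)\,bX_n+S(X_nDb)(s,y)+S(b\,DX_n)(s,y).
\]
The same contraction bounds these derivatives uniformly in $n$, so $\cR_b\xi\in\cX^1$ by \cite[Lemma 1.5.3]{Nualart}. This argument, applied to the iterates of $u=1+S\sigma(u)$, also shows that $u\in\cX^1$. Then \eqref{eq:Ddelta} yields the $\HH$-valued equation
\begin{equation}\label{eq:Du}
Du(s,y)=G_{s-\cdot}(y-\cdot)\,\sigma(u)+S(\Sigma\,Du)(s,y),
\end{equation}
with the convention $G_r=0$ for $r\le0$.

\begin{lemma}\label{l:linear}
Let $b$ be bounded and predictable, and let $0\le r<t$. Let $\mu$ be a Dirac mass, or a measure with a nonnegative $\mathcal F_r$-measurable density whose moments are bounded. Then Picard iteration produces a solution of
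\[
X(s,y)=(G_{s-r}*\mu)(y)+\int_r^s\!\!\int_{\R^d}G_{s-r'}(y-z)(bX)(r',z)\,W(dr',dz),\qquad r<s\le t,
\]
and for $p\ge2$ this solution satisfies $\E\big[|X(s,y)|^p\,\big|\,\mathcal F_r\big]^{1/p}\le C(G_{s-r}*\mu)(y)$.
\end{lemma}

\begin{proof}
We shift time so that $r=0$, and take all norms conditionally on the initial $\sigma$-field. Put $X_0(s,\cdot)=G_s*\mu$ and $X_{n+1}=S(bX_n)$. If $\|X_n(s,y)\|_p\le2^{-n}e^{\lambda s}X_0(s,y)$ for all $(s,y)$, then \eqref{eq:bdg} and Proposition \ref{p:bridge} give
\[
\|X_{n+1}(s,y)\|_p^2\le C4^{-n}e^{2\lambda s}X_0(s,y)^2\int_0^se^{-2\lambda(s-r')}\Big[I\Big(\frac{r'}2\Big)+I\Big(\frac{s-r'}2\Big)\Big]dr' .
\]
Since $I$ is nonincreasing, the rearrangement inequality bounds the integral by $2\int_0^te^{-2\lambda r'}I(r'/2)\,dr'$. This tends to zero as $\lambda\to\infty$. For large $\lambda$ the bound therefore passes from $n$ to $n+1$, and $X=\sum_nX_n$ has the stated properties.
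\end{proof}

The next result sharpens \cite[Proposition 5.2]{ANTV}, where a fractional power of the kernel appears.

\begin{proposition}\label{p:Du}
The derivative $Du(s,y)$ is given by a function, and $\|D_{r,z}u(s,y)\|_p\le CG_{s-r}(y-z)$ for $p\ge2$.
\end{proposition}

\begin{proof}
Let $J_{r,z}$ be the solution in Lemma \ref{l:linear} with $b=\Sigma$ and $\mu=\delta_z$, extended by zero for $s\le r$. Then
\[
\|\sigma(u(r,z))J_{r,z}(s,y)\|_p\le CG_{s-r}(y-z).
\]
As $I$ is integrable, the functions $(r,z)\mapsto\sigma(u(r,z))J_{r,z}(s,y)$ form an $\HH$-valued field with bounded moments. By the stochastic Fubini theorem this field solves \eqref{eq:Du}. By uniqueness it equals $Du$.
\end{proof}

\subsection{Order of the variance}
Put $\varphi_R(s,\cdot)=G_{t-s}*\one_{B_R}$, so that
\[
\int_{B_R}[u(t,x)-1]\,dx=\delta(\varphi_R\sigma(u)).
\]
By Lemma \ref{l:doubling} and scaling,
\begin{equation}\label{eq:phi}
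\int_{\R^d}\varphi_R(s,y)\,dy=|B_R|,\qquad\varphi_R(s,\cdot)*\gamma\le C\gamma(B_R),\qquad\varphi_R(s,\cdot)\ge\int_{B_{1/2}}G_t>0\ \text{ on }B_{R/2}.
\end{equation}
Hence $\|\varphi_R(s,\cdot)\|_\cH^2\asymp R^d\gamma(B_R)$, uniformly in $s$, and \eqref{eq:bdg} gives $\sigma_R^2\le CR^d\gamma(B_R)$.

Let $\theta(s)=\E\sigma(u(s,0))$. By the isometry and Jensen's inequality in $\cH$,
\[
\sigma_R^2\ge\int_0^t\theta(s)^2\|\varphi_R(s,\cdot)\|_\cH^2\,ds\ge cR^d\gamma(B_R)\int_0^t\theta(s)^2ds .
\]
The last integral is positive. Indeed $\|u(s,0)-1\|_2^2\le C\int_0^sI$, so $\theta(s)\to\sigma(1)\ne0$ as $s\to0$. This proves the variance estimate.

From now on we write $\eps=\eps_R$, $F=F_R$ and $\psi=\varphi_R/\sigma_R$. We have shown that
\begin{equation}\label{eq:psi}
\sigma_R\asymp R^d\eps,\quad\ \eps\sigma_R\asymp\gamma(B_R),\quad\ \int_{\R^d}\psi(s,y)\,dy\le\frac C\eps,\quad\ \psi(s,\cdot)*\gamma\le C\eps,\quad\ \|\psi(s,\cdot)\|_\cH\le C .
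\end{equation}

\subsection{Differentiation along the integrand}
For $X\in\cX$, define a field $\cA X$ and two random variables by
\[
\cA X(s,\cdot)=\eps^{-1}(\psi X)(s,\cdot)*\gamma,\qquad M(X)=\eps\int_0^t\!\!\int_{\R^d}\psi X\,dy\,ds,\qquad N(X)=\delta(\psi X).
\]
By \eqref{eq:psi}, $|\cA X|_p\le C|X|_p$. Furthermore, if $\|X(s,y)\|_p\le\omega(s)$ for all $(s,y)$, then
\begin{equation}\label{eq:MN}
\|M(X)\|_p\le C\|\omega\|_{L^2(0,t)}\quad(p\ge1),\qquad\|N(X)\|_p\le C\|\omega\|_{L^2(0,t)}\quad(p\ge2).
\end{equation}
Set $v=\psi\sigma(u)$ and $U=\cA\sigma(u)$. Then $F=\delta(v)=N(\sigma(u))$, $|U|_p\le C$, and $\langle h,v\rangle_\HH=\eps\iint hU\,dy\,ds$.

We use the notation $\partial$ and $Y$ of Lemma \ref{l:stein} for this $v$. For $X\in\cX^1$, define
\[
\nabla X(s,y)=\eps^{-1}\partial\big(X(s,y)\big).
\]
Since $DX(s,y)$ vanishes after time $s$, the field $\nabla X$ is predictable and belongs to $\cX$. The operator $\nabla$ obeys the product and chain rules, and it commutes with $L$ and $\cA$.

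\begin{lemma}\label{l:rules}
For $X\in\cX^1$,
\begin{equation}\label{eq:rules}
\nabla SX=L(XU)+S\nabla X,\qquad\partial M(X)=\eps M(\nabla X),\qquad\partial N(X)=M(XU)+\eps N(\nabla X).
\end{equation}
If $b\in\cX^1$ is bounded, $\xi\in\cX^1$ and $X=\cR_b\xi$, then
\begin{equation}\label{eq:nablaR}
\nabla X=\cR_b\big(\nabla\xi+L(bXU)+S(X\nabla b)\big).
\end{equation}
The field $w:=\nabla u$ equals $\cR_\Sigma L(\sigma(u)U)$, and $|w|_p\le C$.
\end{lemma}

\begin{proof}
Pair \eqref{eq:Ddelta} with $v$. We claim that the pairing may be taken inside the stochastic integral, so that
\[
\partial\delta(kX)=\eps\iint kXU\,dy\,ds+\eps\,\delta(k\nabla X).
\]
To justify the interchange, first replace $v$ by $\zeta\,\one_{(r_1,r_2]}\otimes h$, with $h\in\cH$ and $\zeta$ bounded and $\mathcal F_{r_1}$-measurable. The integrand $\langle DX(s,y),\one_{(r_1,r_2]}\otimes h\rangle_\HH$ vanishes for $s\le r_1$, so $\zeta$ can be moved inside. Sums of such processes approximate $v$ in $L^4(\Omega;\HH)$, and the claim follows from \eqref{eq:bdg}.

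The choices $k=G_{s-\cdot}(y-\cdot)$ and $k=\psi$ give the first and third identities in \eqref{eq:rules}. The second is immediate. Applying $\nabla$ to $X=\xi+S(bX)$ and to $u=1+S\sigma(u)$ gives the remaining formulas, and \eqref{eq:R} bounds $w$.
\end{proof}

\subsection{Conclusion}
Let $Q=\|v\|_\HH^2=M(\sigma(u)U)$, so that $\E Q=\E F^2=1$. By Lemma \ref{l:rules},
\begin{equation}\label{eq:Y}
Y=Q-1+\eps N(\Sigma w),\qquad\partial Q=2\langle\partial v,v\rangle_\HH=2\eps M(\Sigma wU).
\end{equation}
Similarly,
\[
D_{r,z}Q=2\eps\int_r^t\!\!\int_{\R^d}(\psi U\Sigma)(s,y)\,D_{r,z}u(s,y)\,dy\,ds .
\]
Proposition \ref{p:Du} and the semigroup property give
\[
\|D_{r,z}Q\|_p\le C\eps\int_r^t\big(G_{s-r}*\psi(s,\cdot)\big)(z)\,ds=C\eps\,(t-r)\,\psi(r,z).
\]
By \eqref{eq:poincare}, \eqref{eq:psi} and \eqref{eq:MN}, we obtain
\begin{equation}\label{eq:Ybound}
\|Q-1\|_p+\|Y\|_p\le C\eps,\qquad p\ge2 .
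\end{equation}
Lemma \ref{l:stein} with $X=1$ and $g=\one_A$ now gives $\dtv(F,Z)\le4\|Y\|_1\le C\eps$. This completes the proof of Theorem \ref{t:upper}.\qed

\section{Proof of Theorem \ref{t:edge}}\label{sec:edge}

We first compute the third moment. Duality gives $\E F^3=2\E[F\,\partial F]=2\E[FY]$ and $\E[FQ]=\E\partial Q$. The isometry gives $\E[FN(\Sigma w)]=\E M(\Sigma wU)$. So, by \eqref{eq:Y},
\begin{equation}\label{eq:kappa}
\kappa_R=6\eps\,\E M(\Sigma wU).
\end{equation}

\subsection{The first correction}
The variable $Y$ need not be differentiable, because it contains $\sigma'(u)$. We therefore approximate it.

Let $\tau$ be a Lipschitz function with $|\tau|\le\ell$, and put
\begin{gather*}
\Lambda=1+{\rm Lip}(\tau),\qquad\omega(s)=\|(\sigma'-\tau)(u(s,0))\|_4,\\
\eta^2=\int_0^t\omega(s)^2ds+\sup_{s\le t}\int_0^sI(s-r)\,\omega(r)^2dr .
\end{gather*}

\begin{proposition}\label{p:first}
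We have $\Delta_1(R)\le C(\eps\eta+\eps^2\Lambda)$, where $C$ does not depend on $\tau$.
\end{proposition}

\begin{proof}
Set $b=\tau(u)$, $\tilde w=\cR_bL(\sigma(u)U)$ and $\tilde X=b\tilde w$. These fields lie in $\cX^1$. Since $\nabla\sigma(u)=\Sigma w$, $\nabla U=\cA(\Sigma w)$ and $\nabla b=\tau'(u)w$, formulas \eqref{eq:R} and \eqref{eq:nablaR} give
\[
|\tilde X|_p\le C,\qquad|\nabla\tilde X|_p+|\nabla(\tilde XU)|_p\le C\Lambda .
\]
Next, $w-\tilde w=\cR_bS((\Sigma-b)w)$. By stationarity, $\|((\Sigma-b)w)(s,y)\|_2\le C\omega(s)$. Hence $|w-\tilde w|_2\le C\eta$, and
\[
\|(\Sigma w-\tilde X)(s,y)\|_2\le C(\omega(s)+\eta).
\]

Define two elements of $\mathbb D^1$ by $\tilde Y=Q-1+\eps N(\tilde X)$ and $\tilde M=M(\tilde XU)$. Then $\E\tilde Y=0$, and \eqref{eq:MN}, \eqref{eq:rules} and \eqref{eq:Ybound} give
\begin{gather*}
\|\tilde Y\|_2\le C\eps,\qquad\|Y-\tilde Y\|_2\le C\eps\eta,\\
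\|\tilde M\|_2\le C,\qquad\|\partial\tilde M\|_1\le C\eps\Lambda,\qquad\|\tilde M-M(\Sigma wU)\|_1\le C\eta .
\end{gather*}
Moreover, $\partial\tilde Y=2\eps M(\Sigma wU)+\eps\tilde M+\eps^2N(\nabla\tilde X)$, so
\[
\|\partial\tilde Y-3\eps\tilde M\|_1\le C(\eps\eta+\eps^2\Lambda).
\]

Let $|g|\le1$, $g_1=T_2g$ and $g_2=T_1g_1$. Write $\approx$ for equality up to an error of at most $C(\eps\eta+\eps^2\Lambda)$. We apply \eqref{eq:stein} three times, with $X=1$, $X=\tilde Y$ and $X=\tilde M$, and use $\|Y\|_2\le C\eps$:
\begin{align*}
\E g(F)-\E g(Z)&=\E[g_1(F)Y]\approx\E[g_1(F)\tilde Y]\\
&\approx\E[g_2(F)\,\partial\tilde Y]\approx3\eps\,\E[g_2(F)\tilde M]\\
&\approx3\eps\,\E\tilde M\;\E g_2(Z).
\end{align*}
By \eqref{eq:kappa}, $3\eps\E\tilde M\approx\kappa_R/2$. By \eqref{eq:hermite}, $\E g_2(Z)=\frac13\E[g(Z)H_3(Z)]$. The result follows.
\end{proof}

\begin{proof}[Proof of parts (i) and (ii)]
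The measure $\int_0^tP(u(s,0)\in\cdot)\,ds$ is finite. So $\sigma'$ can be approximated in its $L^4$ norm by Lipschitz functions bounded by $\ell$, and this makes $\int_0^t\omega^2$ arbitrarily small. For every $h>0$,
\[
\eta^2\le(1+I(h))\int_0^t\omega^2+4\ell^2\int_0^hI .
\]
Thus $\eta$ can be made arbitrarily small by a choice of $\tau$ that does not depend on $R$. If $\eps_R\to0$, Proposition \ref{p:first} gives $\limsup_R\Delta_1(R)/\eps_R\le C\eta$, so $\Delta_1(R)=o(\eps_R)$. Since $\sup_A|\E[\one_A(Z)H_3(Z)]|=c_*$, part (i) follows.

For (ii), let $\tau$ be the mollification of $\sigma'$ at scale $\eps$. Then $\eta\le C\eps^\nu$ and $\Lambda\le C\eps^{\nu-1}$.
\end{proof}

\subsection{Higher orders}
Assume now the hypothesis of part (iii).

\begin{lemma}\label{l:higher}
For every $k\ge0$ we have $\partial^kY\in\mathbb D^1$ and $\|\partial^kY\|_p\le C\eps^{\max(k,1)}$.
\end{lemma}

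\begin{proof}
Let $\cC_0$ be the class of families of fields, indexed by $R$, with $\sup_R|X|_p<\infty$ for all $p$. Let $\cC_{k+1}$ consist of those families in $\cC_0$ whose members lie in $\cX^1$ and for which $\nabla X\in\cC_k$. These classes decrease with $k$. By induction, each is an algebra stable under $L$, under $\cA$, and under composition with smooth functions whose derivatives of positive order are bounded.

Suppose that $u\in\cC_k$. Then $\sigma(u),\Sigma,U\in\cC_k$. Induction on $j\le k$, using \eqref{eq:rules} and \eqref{eq:nablaR}, shows that $\cC_j$ is stable under $S$ and $\cR_\Sigma$. Hence $\nabla u=\cR_\Sigma L(\sigma(u)U)\in\cC_k$, that is, $u\in\cC_{k+1}$. So $u$ belongs to every $\cC_k$.

Starting from $Y+1=M(\sigma(u)U)+\eps N(\Sigma w)$, the rules \eqref{eq:rules} now give
\[
\partial^k(Y+1)=\eps^kM(X_k)+\eps^{k+1}N(X_k'),\qquad X_k,X_k'\in\bigcap\nolimits_j\cC_j .
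\]
The bound follows from \eqref{eq:MN} if $k\ge1$, and from \eqref{eq:Ybound} if $k=0$.
\end{proof}

\begin{proof}[Proof of part (iii)]
Apply \eqref{eq:stein} to $\E[g(F)\cdot1]$, and then repeatedly to the last two terms that it produces. Each term so obtained has the form $\E[\tilde g(F)X]$. Here $X$ arises from $1$ by $j$ multiplications by $Y$ and $l$ applications of $\partial$, in some order, and $\tilde g$ arises from $g$ by the corresponding $j$ applications of $T_2$ and $l$ applications of $T_1$. Call $2j+l$ the degree of the term.

By \eqref{eq:hermite}, $\E\tilde g(Z)$ is a multiple of $\E[g(Z)H_{2j+l}(Z)]$, with a factor independent of $g$. By the product rule, $X$ is a linear combination of products $\partial^{k_1}Y\cdots\partial^{k_j}Y$ with $k_1+\dots+k_j=l$. Since $\eps\le C$, Lemma \ref{l:higher} gives $\|X\|_1\le C\eps^{\max(j,l)}$.

We expand every term of degree at most $3n$ and leave the others. After finitely many steps,
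\begin{equation}\label{eq:expansion}
\E g(F)=\sum_{k=0}^{3n}c_k(R)\,\E[g(Z)H_k(Z)]+\sum\E[\tilde g(F)X].
\end{equation}
The coefficients $c_k(R)$ do not depend on $g$. The last sum is finite and contains only terms of degree greater than $3n$. For these terms $\max(j,l)\ge n+1$, so the sum is at most $C\eps^{n+1}\|g\|_\infty$ in absolute value.

Identity \eqref{eq:expansion} also holds for $g=H_k$ with $k\le3n$, and then every $\tilde g$ in the last sum is zero. Hence $c_k(R)=\E H_k(F)/k!$. In particular $c_0=1$ and $c_1=c_2=0$, which completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{t:lower} and Theorem \ref{t:const}}\label{sec:lower}

Both proofs use the following lemma, which is proved in the appendix. Comparison principles of this type go back to Mueller \cite{Mueller}; see Chen and Huang \cite{CH} for $\alpha=2$, and Chen and Kim \cite{CK} and Foondun and Nualart \cite{FN} for fractional equations. We need a version for random coefficients under \eqref{eq:dalang} alone.

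\begin{lemma}\label{l:positive}
Let $b$ be a bounded predictable field.
\begin{itemize}
\item[(i)] If $x_0\ge0$ is a constant and $f\in\cX$ is nonnegative, then $\cR_b(x_0+Lf)\ge0$.
\item[(ii)] We have $\cR_b1(s,y)>0$ almost surely, for every $(s,y)$.
\end{itemize}
\end{lemma}

Write $\cK=\cR_\Sigma L$, so that $w=\cK(\sigma(u)U)$ and $\bar w=\cK(\sigma(u)\bar U)$. By part (i), $\cK$ preserves nonnegativity. Since stochastic integrals are centered,
\begin{equation}\label{eq:K}
\E|\cK f|\le\E\cK|f|=L\big(\E|f|\big).
\end{equation}

\subsection{Proof of Theorem \ref{t:lower}}
Replacing $(\sigma,W)$ by $(-\sigma,-W)$ does not change $F$. Replacing it by $(\sigma(2-\cdot),-W)$ changes $F$ to $-F$. We may therefore assume that $\sigma(1)>0$, that $\sigma$ is nondecreasing, and that $\Sigma\ge0$.

\medskip\noindent{\it Step 1: $\sigma(u)>0$.}
This is clear if $\sigma$ has no zero. Otherwise let $x_0<1$ be its largest zero. Then $\sigma(u)=b\,(u-x_0)$ for a predictable $b$ with $|b|\le\ell$. Hence $u-x_0=(1-x_0)\cR_b1$, which is positive by Lemma \ref{l:positive}(ii). It follows that $U$ and $w$ are nonnegative.

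\medskip\noindent{\it Step 2: a positive quantity independent of $R$.}
The field $w_*=\cK\sigma(u)$ is nonnegative and jointly stationary with $u$. We claim that
\[
\rho:=\int_0^t\E[\Sigma w_*](s,0)\,ds>0 .
\]
Suppose not. Then $\Sigma w_*=0$ for almost every $s$ and all $y$, so $S(\Sigma w_*)=0$. Thus $w_*=L\sigma(u)$, which is positive for $s>0$ by Step 1. It follows that $\Sigma=0$ for almost every $s$ and all $y$.

At these points $D\sigma(u)=0$, so $\sigma(u(s,y))=\theta(s)>0$ is deterministic. Then $u(s,0)$ is Gaussian with variance $\int_0^s\theta(r)^2I(s-r)\,dr>0$ for every $s>0$. A continuous function of a nondegenerate Gaussian variable is deterministic only if the function is constant. This contradicts the hypothesis on $\sigma$.

\medskip\noindent{\it Step 3: $\kappa_R\ge c\eps$ for large $R$.}
By \eqref{eq:phi}, \eqref{eq:psi} and Lemma \ref{l:doubling}, for $y\in B_{R/4}$ we have
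\[
U(s,y)\ge\frac{c}{\gamma(B_{R/4})}\int_{B_{R/4}}\sigma(u(s,y-z))\,\gamma(dz).
\]
Let $h>0$. If $U(s,y)<h$, then $\sigma(u(s,y-z))<2h/c$ on at least half of the $\gamma$-mass of $B_{R/4}$. By Markov's inequality and stationarity,
\[
P(U(s,y)<h)\le\pi_h(s):=2P\big(\sigma(u(s,0))<2h/c\big),\qquad y\in B_{R/4}.
\]
By Step 1, $\int_0^t\pi_h^{1/2}\,ds\to0$ as $h\to0$.

Let $\chi=\one_{\{U<h\}}$. Then $U\ge h(1-\chi)$, and hence $w\ge h\big(w_*-\cK(\sigma(u)\chi)\big)\ge0$. Therefore
\[
\Sigma wU\ge h^2\big[\Sigma w_*-\Sigma w_*\chi-\ell\,\cK(\sigma(u)\chi)\big].
\]
For $y\in B_{R/8}$, the Cauchy--Schwarz inequality and \eqref{eq:K} give
\[
\int_0^t\E[\Sigma wU](s,y)\,ds\ge h^2\Big[\rho-C\int_0^t\pi_h(s)^{1/2}ds-C\int_{|z|>R/8}G_t(z)\,dz\Big].
\]
Fix $h$ small. For all large $R$ the right-hand side is then at least $h^2\rho/2$. Since $\Sigma wU\ge0$ everywhere and $\eps\psi\ge cR^{-d}$ on $B_{R/8}$, formula \eqref{eq:kappa} gives $\kappa_R\ge c\eps$.

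\medskip\noindent{\it Step 4: conclusion.}
If $\widehat\gamma(\{0\})=0$, the lower bound follows from Step 3 and Theorem \ref{t:edge}(i), and the convergence follows from Theorem \ref{t:upper}.

Otherwise $\eps\asymp1$, so $\kappa_R\ge c$ for large $R$. By \eqref{eq:MN}, $\E F^6\le C$. The variables $F^3$ are thus uniformly integrable, and $F$ cannot converge in law to $Z$. Also, by Cauchy--Schwarz, $\kappa_R=\E F^3-\E Z^3\le C\dtv(F,Z)^{1/2}$. This gives the lower bound in the remaining case.\qed

\subsection{Proof of Theorem \ref{t:const}}
The hypothesis implies $\gamma(B_R)=o(R^d)$, so Theorem \ref{t:edge}(i) applies. Lemma \ref{l:doubling} gives $m_j(R)\asymp R^d\gamma(B_R)^j$, and hence $m_2/m_1^{3/2}\asymp\eps$. Put
\[
a(y)=\frac{\gamma(y+B_R)}{\eps\sigma_R}\le C,\qquad[f]_R=R^{-d}\int_{B_{2R}}f(y)\,dy .
\]
By Lemma \ref{l:doubling}, $[\,|f|*\gamma\,]_R\le CR^{-d}\gamma(B_R)\|f\|_{L^1}$. For fixed $z$ and $s$, the functions $\one_{B_R}(\cdot-z)-\one_{B_R}$ and $\varphi_R(s,\cdot)-\one_{B_R}$ have $L^1$ norm $o(R^d)$. Therefore
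\begin{equation}\label{eq:slow}
\big[\,|a(\cdot-z)-a|\,\big]_R\to0,\qquad\frac1{\gamma(B_R)}\big[\,|\varphi_R(s,\cdot)-\one_{B_R}|*\gamma\,\big]_R\to0 .
\end{equation}

\medskip\noindent{\it Step 1: approximation of $U$.}
The function $e_R(s,y)=\|U(s,y)-a(y)\bar U(s,y)\|_2$ is bounded uniformly in $R$. We claim that $[e_R(s,\cdot)]_R\to0$ for each $s$. By \eqref{eq:slow}, it suffices to show that $[\,\|\Xi\|_2]_R=o(\gamma(B_R))$, where
\[
\Xi(y)=\int_{y+B_R}\big[\sigma(u(s,y-z))-\bar U(s,y)\big]\gamma(dz).
\]

Suppose that $\gamma$ is finite. The same integral over all of $\R^d$ is zero, so
\[
\|\Xi(y)\|_2\le C\min\big\{\gamma(y+B_R),\ \gamma(\R^d\setminus(y+B_R))\big\}.
\]
For $y=Rx$ with $|x|\ne1$ this tends to zero, and dominated convergence proves the claim.

Suppose that $\gamma$ is infinite. By \eqref{eq:cov} and Proposition \ref{p:Du},
\[
\big|{\rm Cov}\big(\sigma(u(s,0)),\sigma(u(s,z))\big)\big|\le k(z):=C\int_0^t(G_{2r}*\gamma)(z)\,dr .
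\]
The integrand is at most $I(r)$. For fixed $r$ it tends to zero as $|z|\to\infty$: sum over unit cubes, using $G_{2r}(x)\le C_r(1+|x|)^{-d-\alpha}$, Lemma \ref{l:doubling} and the hypothesis. So $k$ is bounded and vanishes at infinity. For every $n\ge1$ and every $y$,
\[
\|\Xi(y)\|_2^2\le C\gamma(B_R)^2\sup_{|z|>n}k(z)+C\gamma(B_R)\gamma(B_n).
\]
Since $\gamma(B_R)\to\infty$, the claim follows on letting first $R$ and then $n$ tend to infinity.

\medskip\noindent{\it Step 2: approximation of $w$.}
Fix $(s,y)$ and apply \eqref{eq:K} to the field $\sigma(u)(U-a(y)\bar U)$, in which $a(y)$ is a constant. We get
\[
\E|w(s,y)-a(y)\bar w(s,y)|\le C\int_0^s\!\!\int_{\R^d}G_{s-r}(z)\big(e_R(r,y-z)+|a(y-z)-a(y)|\big)\,dz\,dr .
\]
By Step 1, \eqref{eq:slow} and dominated convergence, the average $[\,\cdot\,]_R$ of the right-hand side tends to zero. The fourth moments of $w$ and $\bar w$ are bounded, so interpolation gives $[\,\|(w-a\bar w)(s,\cdot)\|_2]_R\to0$.

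\medskip\noindent{\it Step 3: conclusion.}
In the identity $1=\E M(\sigma(u)U)$ and in \eqref{eq:kappa}, replace $\varphi_R$ by $\one_{B_R}$, $U$ by $a\bar U$, and $w$ by $a\bar w$. By stationarity and $\eps/\sigma_R\asymp R^{-d}$, we obtain
\begin{align*}
1&=\frac\eps{\sigma_R}\Big(V\int_{B_R}a+o(R^d)\Big)=\frac{Vm_1(R)}{\sigma_R^2}+o(1),\\
\kappa_R&=\frac{6\eps^2}{\sigma_R}\Big(K\int_{B_R}a^2+o(R^d)\Big)=\frac{6Km_2(R)}{\sigma_R^3}+o(\eps).
\end{align*}
The first line shows that $V>0$ and $\sigma_R^2/m_1(R)\to V$. The second line and Theorem \ref{t:edge}(i) complete the proof.\qed

\section{Appendix: proof of Lemma \ref{l:positive}}

Let $|b|\le b_0$.

\begin{proof}[Proof of part (i)]
Put $X=\cR_b(x_0+Lf)$. Assume first that $\gamma$ has a density bounded by $\gamma_0$. Fix $(s,y)$ and consider the continuous semimartingale
\[
\zeta_r=x_0+\int_0^r\!\!\int_{\R^d}G_{s-r'}(y-z)\big[f(r',z)\,dz\,dr'+(bX)(r',z)\,W(dr',dz)\big],\qquad0\le r\le s .
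\]
Then $\zeta_s=X(s,y)$, and the stochastic Fubini theorem gives $\zeta_r=(G_{s-r}*X(r,\cdot))(y)$ for $r<s$. The drift of $\zeta$ is nondecreasing, and
\[
d\langle\zeta\rangle_r\le b_0^2\gamma_0\,\big(G_{s-r}*|X(r,\cdot)|\big)(y)^2\,dr .
\]
On $\{\zeta_r<0\}$ we have $(G_{s-r}*|X(r,\cdot)|)(y)\le2(G_{s-r}*X^-(r,\cdot))(y)$. It\^o's formula for $x\mapsto(x^-)^2$ and Jensen's inequality therefore give
\[
\E\big[X^-(s,y)^2\big]\le\E\int_0^s\one_{\{\zeta_r<0\}}\,d\langle\zeta\rangle_r\le4b_0^2\gamma_0\int_0^s\sup_{r'\le r,\,z}\E\big[X^-(r',z)^2\big]\,dr .
\]
By Gronwall's lemma, $X^-=0$.

In general, define a noise $W^n$ on the same filtered space by $\iint h\,dW^n=\iint(h*G_{1/n})\,dW$, with convolution in space. Its covariance $G_{2/n}*\gamma$ is bounded. Let $S_n$ be the corresponding stochastic convolution, and let $X^n$ solve $X^n=x_0+Lf+S_n(bX^n)$. By the first case, $X^n\ge0$.

Convolution with $G_{1/n}$ is a contraction of $\cH$ that converges strongly to the identity. So $\sup_n|X^n|_2<\infty$, and $S_n(bX)(s,y)\to S(bX)(s,y)$ in $L^2(\Omega)$ at each point. Write
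\[
X^n-X=S_n\big(b(X^n-X)\big)+(S_n-S)(bX).
\]
By Fatou's lemma, the bounded function $e=\limsup_n\|X^n-X\|_2$ satisfies
\[
e(s,y)^2\le b_0^2\int_0^s\|G_{s-r}(y-\cdot)\,e(r,\cdot)\|_\cH^2\,dr .
\]
The contraction estimate of Section \ref{ss:linear} forces $e=0$. Hence $X\ge0$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Let $X=\cR_b1$, which is nonnegative by part (i). Fix $(s,y)$, and for $r<s$ put
\[
\zeta_r=\E[X(s,y)\mid\mathcal F_r]=(G_{s-r}*X(r,\cdot))(y).
\]
After time $r$, the field $X$ is the unique solution with bounded moments of the equation in Lemma \ref{l:linear} with $\mu(dz)=X(r,z)\,dz$. Hence $\E[X(s,y)^2\mid\mathcal F_r]\le C_0\zeta_r^2$ for a deterministic constant $C_0$ independent of $r$.

Let $p_r=P(X(s,y)>0\mid\mathcal F_r)$. By the conditional Cauchy--Schwarz inequality, $p_r\ge1/C_0$ on $\{\zeta_r>0\}$. On $\{\zeta_r=0\}$ we have $p_r=0$. The filtration is generated by countably many Brownian motions, so the martingale $(p_r)_{r\le s}$ has a continuous version. Almost surely it avoids the interval $(0,1/C_0)$ at rational times, and hence at all times. Since $\zeta_0=1$, it starts in $[1/C_0,1]$, so it stays there. Thus $p_s=\one_{\{X(s,y)>0\}}$ is almost surely positive.
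\end{proof}

\end{document}
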